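\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rv}{\overleftarrow}
\DeclareMathOperator{\rev}{rev}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[The Zsiflaw--Legeis theorem for moduli of power size]
{The Zsiflaw--Legeis theorem for moduli of power size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime numbers, arithmetic progressions, digital reverse, Linnik's theorem.}
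\subjclass{Primary: 11A63; Secondary: 11N05, 11N13, 11L20.}

\begin{document}

\begin{abstract}
We study the digital reverses of prime numbers in a single arithmetic progression of large modulus.
In every base $g\ge2$, we prove the expected asymptotic formula for primes of length $N$
and all moduli up to a fixed power of $g^N$. It was previously known for moduli up to $\exp(c\sqrt N)$.
An analogue of Linnik's theorem follows.
Any zero-free half-plane $\operatorname{Re}s>\Theta$ with $\Theta<1$ for Dirichlet $L$-functions
makes the exponent independent of the base, and $\Theta=\frac78$ gives the exponent $\frac16-\eps$ for large bases.
We also show that no exponent above $\frac12$ is admissible in any base.
\end{abstract}

\maketitle

\section{Introduction}

Several questions on the digits of prime numbers have been answered in recent decades.
Mauduit and Rivat~\cite{MR1} determined the distribution of their sum of digits in residue classes,
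Bourgain~\cite{Bo} prescribed a positive proportion of their binary digits,
and Maynard~\cite{Ma} found infinitely many primes with a missing decimal digit.
Here we consider the integers obtained by writing primes backwards.

Fix a base $g\ge2$. An integer $n=\sum_{0\le i<N}n_ig^i$ with digits $n_i\in\{0,\ldots,g-1\}$ and $n_{N-1}\ne0$
has length $N$ and \textsl{digital reverse}
\[
\rv n\coloneqq\sum_{0\le i<N}n_ig^{N-1-i}.
\]
Following Bhowmik and Suzuki~\cite{BS1}, we call $\rv p$ a \textsl{reversed prime} when $p$ is prime, and we put
\[
\sG_N\coloneqq\{g^{N-1}\le n<g^N : g\nmid n\},\qquad
\rv\pi_{\!N}(a,q)\coloneqq\#\{p\in\sG_N : \rv p\equiv a\md q\}.
\]
The residue of $\rv n$ modulo a power of $g$ depends on the leading digits of $n$, and
\begin{equation}\label{eq:cong}
\rv n\equiv g^{N-1}n\md{g^2-1}.
\end{equation}
These two relations are accounted for by defining the remainder $\rv R_{\!N}(a,q)$ through
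\[
\rv\pi_{\!N}(a,q)
=\frac{(q,(g^2-1)g^N)}{q}
\sum_{\substack{p\in\sG_N\\ \rv p\equiv a\md{(q,(g^2-1)g^N)}}}1+\rv R_{\!N}(a,q).
\]
The main theorem of \cite{BS1} states, for $g\ge31699$, that
\begin{equation}\label{eq:old}
\rv R_{\!N}(a,q)\ll g^N\exp\Bigl(-\frac{cN}{\log q}\Bigr)
\quad\text{for}\quad 2\le q\le\exp\Bigl(\frac{cN}{\log N}\Bigr).
\end{equation}
This is now known in all bases. However, the main term has size about $g^N/(qN)$,
so \eqref{eq:old} yields an asymptotic formula only for $q\le\exp(c\sqrt N)$.
Our main result gains a factor $q^{-1}\exp(-c\sqrt N)$ over \eqref{eq:old} and holds up to a power of $g^N$.

\begin{theorem}\label{thm:main}
Let $g\ge2$ and $\vartheta_g\coloneqq(1000g)^{-2}$. For all integers $a,q,N$ with $2\le q\le g^{\vartheta_gN}$, we have
\[
\rv R_{\!N}(a,q)\ll\frac{g^N}{q}\exp\Bigl(-c\sqrt N-\frac{cN}{\log q}\Bigr).
\]
Both $c>0$ and the implicit constant are effective and depend on $g$ alone.
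\end{theorem}

We have not tried to optimize $\vartheta_g$.
Call the class $a\md q$ \textsl{admissible} if $(a,q,g^2-1)=1$ and $g\nmid(a,q)$.
Any other class contains only finitely many reversed primes. Let
\[
\rho_g(a,q)\coloneqq\Bigl(1-\mathbf 1_{(q,g)\mid a}\frac{(q,g)}g\Bigr)\prod_{p\mid(q,g^2-1)}\frac p{p-1}
\]
for admissible classes, so that $\rho_g(a,q)\ge\frac12$, and let $\rho_g(a,q)\coloneqq0$ otherwise.

\begin{corollary}[Zsiflaw--Legeis theorem for moduli of power size]\label{cor:asymp}
Let $g\ge2$. For every admissible class $a\md q$ with $q\le g^{\vartheta_gN}$, we have
\begin{equation}\label{eq:asymp}
\rv\pi_{\!N}(a,q)=\frac{\rho_g(a,q)}q\,\frac{g^N}{\log g^N}\Bigl(1+O_g\Bigl(\frac1N\Bigr)\Bigr).
\end{equation}
\end{corollary}

For the least reversed prime in a progression, \eqref{eq:old} gives the bound $\exp(O((\log q)^2))$.
We obtain an analogue of Linnik's theorem, named according to the convention of \cite{BS1}.

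\begin{corollary}[Kinnil's theorem]\label{cor:kinnil}
Let $g\ge2$. Every admissible class $a\md q$ contains a reversed prime $\rv p\ll_g q^{1/\vartheta_g}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses no $L$-functions.
To remove the dependence of the exponent on $g$, we use the statement
\begin{equation}\label{eq:H}
L(s,\chi)\ne0\quad\text{for $\operatorname{Re}s>\Theta$ and every Dirichlet character $\chi$}.
\end{equation}
A recent preprint of OpenAI~\cite{OAI} asserts \eqref{eq:H} with $\Theta=\frac78$.
We keep \eqref{eq:H} as an explicit hypothesis; it enters only the next theorem and its corollary.
As in \cite{BS1}, let
\[
\alpha_g\coloneqq\frac1{\log g}\log\Bigl(\frac2\pi\log\cot\frac\pi{2g}+\frac1{g\sin\frac\pi{2g}}+1\Bigr),
\]
which tends to $0$ as $g\to\infty$.

\begin{theorem}\label{thm:large}
Assume \eqref{eq:H} for some $\Theta\in[\frac78,1)$ and put $\lambda\coloneqq\frac{2-2\Theta}{5-4\Theta}$.
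For $\delta>0$, $a\in\mathbb Z$ and $1\le q\le g^{(\lambda-\alpha_g-\delta)N}$, we have
\[
\sum_{\substack{p\in\sG_N\\ \rv p\equiv a\md q}}\log p
=\frac{g^N}q\Bigl(\rho_g(a,q)+O\bigl(\exp(-c\sqrt N)\bigr)\Bigr),
\]
with $c>0$ and the implicit constant depending on $g,\Theta,\delta$.
\end{theorem}

\begin{corollary}\label{cor:absolute}
Assume \eqref{eq:H} for some $\Theta<1$.
Then Corollaries~\ref{cor:asymp} and~\ref{cor:kinnil} hold in all bases
with $\vartheta_g$ replaced by a number $\vartheta>0$ independent of $g$.
If $\Theta=\frac78$, any fixed $\vartheta\in(0,\frac16)$ is allowed for all sufficiently large bases.
In particular, every admissible class then contains a reversed prime $\ll_{g,\eps}q^{6+\eps}$ when $g\ge g_0(\eps)$.
\end{corollary}

By analogy with the primes, one might hope for \eqref{eq:asymp} whenever $q\le g^{(1-\eps)N}$. This is false.

\begin{proposition}\label{prop:barrier}
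Let $g\ge2$. For every $N\ge12$ with $N\equiv4\md8$, there is an admissible class $a\md q$
with $q\le2g^{N/2+3}$ and $\rv\pi_{\!N}(a,q)=0$.
\end{proposition}

The best exponent in \eqref{eq:asymp} therefore lies in $(0,\frac12]$. We do not determine it.
Taking $q$ to be a power of $g$ shows that the value $\frac12$ would give primes in all intervals
$[y,y+y^{1/2+\eps}]$ with $y$ large.

Let us compare these results with earlier work.
Chourasiya and Johnston~\cite{CJ} lowered the bound for the base in \cite{BS1} to $26000$.
Dartyge, Rivat and Swaenepoel~\cite[Theorem~1.4]{DRS} and, independently, Bhowmik and Suzuki~\cite{BS2} reached all bases.
Harm and Johnston~\cite{HJ} removed the need to fix the length.
In each of these papers, the asymptotic formula for an individual modulus requires $q\le\exp(c\sqrt N)$.
Moduli of power size are treated on average in \cite[Theorem~1.3]{DRS}, a Bombieri--Vinogradov theorem for moduli prime to $g^3-g$.
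Its total error is $g^N\exp(-c\sqrt N)$, so it does not extend the range for any given modulus.

We now describe the method. The earlier proofs of \eqref{eq:old} bound each sum $\sum_pe(k\rv p/q)$ separately.
We show instead that the sum of their absolute values over all the relevant $k\md q$ is small (Proposition~\ref{prop:primes}).
In the Type~II sums, we remove both the low and the high digits, an idea of Mauduit and Rivat~\cite{MR1,MR2}.
A variance computation then leaves an error with a fixed power saving, which can be summed over $k$ trivially,
and a weighted Fourier mean square over the remaining block of digits.
We sum the latter over $k$ with no loss in $q$.
The $L^\infty$-bound is taken from \cite{BS1,DMRSS},
and the use of H\"older's inequality on blocks of digits is familiar from \cite{Col,DRS}.
Theorem~\ref{thm:large} follows the circle method of \cite{BS1}, with Heath-Brown's approximation~\cite{HB} to the von Mangoldt function.
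As in \cite{Bo}, zeros of $L$-functions are used to handle major arcs of power size.

\section{Notation}

We write $x\coloneqq g^N$ and assume, as we may, that $N$ is large.
Implicit constants and positive constants $c$ may depend on $g$, and on $\eps,\delta,\Theta$ where these occur.
The values of $c$ and of the arbitrarily small $\eps>0$ may change between occurrences.
As usual, $e(t)\coloneqq\exp(2\pi it)$, $[t]$ is the integer part, and $\|t\|$ is the distance to $\mathbb Z$.
The functions $\Lambda,\mu,\phi,\tau$ are those of von Mangoldt, M\"obius and Euler, and the divisor function.
A star restricts a sum to reduced residues, and a dash restricts it to integers prime to $g$.

If $n_0,\ldots,n_{L-1}$ are the digits of the least non-negative residue of $n$ modulo $g^L$,
put $\rev_L(n)\coloneqq\sum_{0\le i<L}n_ig^{L-1-i}$. This map has period $g^L$, is an involution on $\{0,\ldots,g^L-1\}$, and satisfies
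\begin{equation}\label{eq:split}
\rev_{L+M}(n)=g^M\rev_L(n)+\rev_M([n/g^L]).
\end{equation}
We set $f_\alpha(n)\coloneqq e(\alpha\rev_N(n))$, $\varphi(t)\coloneqq g^{-1}\sum_{0\le j<g}e(jt)$ and
\[
F_L(\theta,\alpha)\coloneqq\frac1{g^L}\sum_{0\le n<g^L}e(\theta n+\alpha\rev_L(n)),\qquad
w_L(\theta)\coloneqq\sum_{0\le i<L}\|(g^2-1)g^i\theta\|^2.
\]

Let $\sF(R)\subset\mathbb Q/\mathbb Z$ consist of the reduced fractions whose denominator is at most $R$ and prime to $g$.
Let $\sF^\circ(R)$ be the subset on which $(g^2-1)\xi\ne0$. For $(q,g)=1$, put
\[
\sK(q)\coloneqq\{k/q\in\mathbb Q/\mathbb Z : q\nmid(g^2-1)k\}\subset\sF^\circ(q).
\]
Multiplication by $g$ permutes each of these three sets. We often use this without comment.

For $q\ge2$, the symbol $\cE$ stands for $\exp(-c\sqrt N-cN/\log q)$ with some $c>0$.
It absorbs fixed powers of $N$. Since $\log R+N/\log R\ge2\sqrt N$, we have
\begin{equation}\label{eq:E}
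e^{-cN}\ll\cE\quad\text{and}\quad
R^{-1/4}\exp\Bigl(-\frac{cN}{\log\min(q,R)}\Bigr)\ll\cE\quad(R\ge2).
\end{equation}

\section{Auxiliary lemmas on the exponential sum}

We begin with three general facts.

\begin{proposition}\label{prop:product}
We have $F_L(\theta,\alpha)=\prod_{0\le i<L}\varphi(\theta g^i+\alpha g^{L-1-i})$. Consequently,
\[
|F_L(\theta,\alpha)|\le1,\quad F_L(\theta,\alpha)=F_L(\alpha,\theta),\quad
F_{L+M}(\theta,\alpha)=F_L(\theta,g^M\alpha)F_M(g^L\theta,\alpha).
\]
\end{proposition}
\begin{proof}
Sum over each digit of $n$ separately.
\end{proof}

\begin{proposition}\label{prop:sieve}
Let $\mathscr X\subset\mathbb R/\mathbb Z$ be $g^{-L}$-spaced. Then
$\sum_{\theta\in\mathscr X}|F_L(\theta,\alpha)|^2\le2$.
If multiplication by $g$ permutes $\mathscr X$, then also
$\sum_{\theta\in\mathscr X}|F_{2L}(\theta,\alpha)|\le2$.
\end{proposition}
\begin{proof}
The first bound is the large sieve inequality \cite[Theorem~7.7]{IK}.
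For the second, apply the Cauchy--Schwarz inequality to $F_{2L}(\theta,\alpha)=F_L(\theta,g^L\alpha)F_L(g^L\theta,\alpha)$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~5.2]{BS1}}]\label{lem:transfer}
Let $\psi_0,\ldots,\psi_{L-1}\ge0$ have period $1$ and satisfy $\sum_{0\le j<g}\psi_i(t+j/g)\le C$ for all $t$. Then, for all $t$,
\[
\sum_{0\le h<g^L}\ \prod_{0\le i<L}\psi_i\bigl(g^i(t+hg^{-L})\bigr)\le C^L.
\]
\end{lemma}
\begin{proof}
Write $h=h'+jg^{L-1}$ with $0\le h'<g^{L-1}$. Only the factor $i=0$ depends on $j$, and its sum over $j$ is at most $C$.
What remains is a sum of the same form with $L-1$ and $gt$ in place of $L$ and $t$, so induction applies.
\end{proof}

\section{The $L^\infty$-bound}

The two pointwise estimates of this section are essentially those of \cite[Section~4]{BS1}.

\begin{lemma}\label{lem:sup}
We have $F_L(\theta,\alpha)\ll\exp\bigl(-\frac14\max(w_L(\theta),w_L(\alpha))\bigr)$.
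\end{lemma}
\begin{proof}
With our normalization of $\varphi$, Lemma~4.7 of \cite{BS1} reads
\[
|\varphi(\theta g^i+\alpha g^j)\varphi(\theta g^{i+1}+\alpha g^{j-1})|
\le\exp\Bigl(-\frac{\pi^2}6\,\frac{g-1}{g+1}\,\|(g^2-1)g^i\theta\|^2\Bigr).
\]
The constant in the exponent exceeds $\frac12$. Multiplying over $0\le i\le L-2$ with $j=L-1-i$ gives
$|F_L(\theta,\alpha)|^2\le\exp(-\frac12w_{L-1}(\theta))$.
Now use $w_{L-1}\ge w_L-\frac14$ and the symmetry of $F_L$.
\end{proof}

\begin{lemma}\label{lem:w}
For $R\ge2$ and $\xi\in\sF^\circ(R)$, we have $w_L(\xi)\ge cL/\log R-1$.
\end{lemma}
\begin{proof}
Let $J$ be the least integer with $g^J\ge R$, and let $t=(g^2-1)g^i\xi$, so that $\|t\|\ge1/R$.
If $\|g^jt\|<1/(2g)$ for all $0\le j<J$, then $\|g^Jt\|=g^J\|t\|\ge1$, which is impossible.
Hence any $J$ consecutive terms of $w_L(\xi)$ contribute at least $1/(4g^2)$.
\end{proof}

\section{The $L^1$-bound}

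We next sum over fractions. Although $\sF(R)$ has about $R^2$ elements, few of them have $w_L(\xi)$ small.

\begin{lemma}\label{lem:entropy}
For $K,L\in\mathbb N$ and $R\ge2$ with $R^{2K}\le g^L$, we have
\[
\sum_{\xi\in\sF(R)}\exp\Bigl(-\frac{10g^2}Kw_L(\xi)\Bigr)\ll R^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $\ell$ be the least integer with $g^\ell\ge R^2$. Then $K\ell\le L+K$, whence
\[
w_L(\xi)\ge\sum_{0\le j<K}w_\ell(g^{j\ell}\xi)-\frac K4.
\]
Put $\psi(t)\coloneqq\exp(-10g^2\|t\|^2)$. By H\"older's inequality, the sum in question is
\[
\ll\sum_{\xi\in\sF(R)}\exp(-10g^2w_\ell(\xi))\le g^2\sum_{t\in\sF(R)}\ \prod_{0\le i<\ell}\psi(g^it),
\]
because $\xi\mapsto(g^2-1)\xi$ maps $\sF(R)$ into itself with fibres of size less than $g^2$.

Represent $t$ in $[0,1)$. Since $\sF(R)$ is $g^{-\ell}$-spaced, the integers $h=[g^\ell t]$ are distinct.
Replacing $t$ by $hg^{-\ell}$ changes $\sum_{i<\ell}\|g^it\|^2$ by at most $\sum_{i<\ell}g^{i-\ell}\le1$,
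and so changes the product by a bounded factor.

For any real $t$, order the $g$ numbers $\|t+j/g\|$ increasingly, starting with the index $0$.
The one with index $n$ is at least $n/(2g)$. Therefore
\[
\sum_{0\le j<g}\psi(t+j/g)\le\sum_{n\ge0}e^{-5n^2/2}<1.09<2^{1/8}.
\]
Lemma~\ref{lem:transfer} now bounds the sum over $h$ by $2^{\ell/8}\ll R^{1/4}$.
\end{proof}

The point of the next estimate is that the sum over $\alpha$ costs no power of $q$.

\begin{lemma}[$L^1$-bound]\label{lem:L1}
Let $(q,g)=1$ and $2\le q,R\le g^{L/(160g^2)}$. Then
\[
\sum_{\xi\in\sF(R)}\ \sum_{\alpha\in\sK(q)}|F_{3L}(\xi,\alpha)|
\ll R^{1/4}\exp\Bigl(-\frac{cL}{\log\min(q,R)}\Bigr).
\]
\end{lemma}
\begin{proof}
We have $F_{3L}(\xi,\alpha)=F_L(\xi,g^{2L}\alpha)F_{2L}(\alpha,g^L\xi)$.
By Proposition~\ref{prop:sieve} with $\mathscr X=\sK(q)$, the inner sum is at most $2\max_{\alpha\in\sK(q)}|F_L(\xi,\alpha)|$.
For $\xi\in\sF^\circ(R)$, Lemmas~\ref{lem:sup} and~\ref{lem:w} show that this is
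\[
\ll\exp\Bigl(-\frac18w_L(\xi)\Bigr)\exp\Bigl(-\frac{cL}{\log\min(q,R)}\Bigr).
\]
We sum over these $\xi$ by Lemma~\ref{lem:entropy} with $K=80g^2$.

There remain $O(1)$ points with $(g^2-1)\xi=0$.
Since $n\equiv g^{L-1}\rev_L(n)\md{g^2-1}$ for $0\le n<g^L$, they satisfy
\[
F_L(\xi,\alpha)=g^{-L}\sum_{0\le y<g^L}e\bigl((\alpha+g^{L-1}\xi)y\bigr).
\]
Here $\|\alpha+g^{L-1}\xi\|\ge g^{-2}\|(g^2-1)\alpha\|\ge1/(g^2q)$.
Thus $F_L(\xi,\alpha)\ll qg^{-L}\le g^{-L/2}$, which is acceptable.
\end{proof}

\section{Hybrid bound}\label{sec:hybrid}

We now estimate the mean square that will control the Type~II sums. Put
\[
z\coloneqq[N/300],\qquad Z\coloneqq g^z,\qquad P_0\coloneqq Z^{1/(160g^2)}.
\]
In Sections~\ref{sec:hybrid}--\ref{sec:II} we assume $(q,g)=1$ and $2\le q\le x^{\vartheta_g}$. Note that
\begin{equation}\label{eq:sizes}
x^{\vartheta_g}\le P_0^{1/4}\quad\text{and}\quad P_0\le2^{z/8}.
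\end{equation}
Define
\[
\kappa(\theta)\coloneqq\frac1{Z^6}\sum_{1\le r\le Z^3}\min\bigl(Z^3,\|r\theta\|^{-1}\bigr),\qquad
\Gamma(\alpha)\coloneqq\sum_{h\md{Z^9}}\kappa\Bigl(\frac h{Z^9}\Bigr)\Bigl|F_{9z}\Bigl(\frac h{Z^9},\alpha\Bigr)\Bigr|^2.
\]

\begin{lemma}[Hybrid bound]\label{lem:hybrid}
We have $\sum_{\alpha\in\sK(q)}\Gamma(\alpha)^{1/2}\ll\cE$.
\end{lemma}
\begin{proof}
Let $P$ run over the powers of $2$ in $[2,P_0]$.
Let $\mathfrak M(P)$ be the set of $\theta$ such that $\|\theta-b/d\|\le PZ^{-6}$ for some $b$ and some $1\le d\le P$.
If $\theta\notin\mathfrak M(P)$, Dirichlet's theorem gives a reduced fraction $b/d$ with $P<d\le Z^6/P$ and $|\theta-b/d|\le d^{-2}$.
The classical estimate for sums of minima \cite[Chapter~13]{IK} then gives
\[
\kappa(\theta)\ll Z^{-6}(Z^3/d+1)(Z^3+d\log d)\ll N/P.
\]
Also $\kappa\le1$ everywhere. Classifying $h$ by the least $P$ with $hZ^{-9}\in\mathfrak M(P)$,
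and using Proposition~\ref{prop:sieve} where there is no such $P$, we find
\begin{equation}\label{eq:Gamma}
\Gamma(\alpha)\ll\frac N{P_0}+\sum_P\frac NP\Sigma_P(\alpha),\qquad
\Sigma_P(\alpha)\coloneqq\sum_{\substack{h\md{Z^9}\\ hZ^{-9}\in\mathfrak M(P)}}\Bigl|F_{9z}\Bigl(\frac h{Z^9},\alpha\Bigr)\Bigr|^2.
\end{equation}

No prime occurs in an integer $d\le P$ with exponent above $z$, so $Zb/d\in\sF(P)$.
Each $h$ in $\Sigma_P(\alpha)$ therefore satisfies $\|hZ^{-8}-\xi\|\le PZ^{-5}$ for some $\xi\in\sF(P)$.
Fix $\xi$ and consider these $h$. By Proposition~\ref{prop:product},
\[
F_{9z}\Bigl(\frac h{Z^9},\alpha\Bigr)
=F_z\Bigl(\frac h{Z^9},Z^8\alpha\Bigr)F_{3z}\Bigl(\frac h{Z^8},Z^5\alpha\Bigr)F_{5z}\Bigl(\frac h{Z^5},\alpha\Bigr).
\]
As $|\partial F_{3z}/\partial\theta|\le2\pi Z^3$, the middle factor is $F_{3z}(\xi,Z^5\alpha)+O(PZ^{-2})$.
Within a class modulo $Z^8$ only the first factor varies, and the sum of its squared moduli is at most $2$ by Proposition~\ref{prop:sieve}.
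At most $2PZ^3+1\le Z^5$ consecutive classes modulo $Z^8$ occur,
so the squared moduli of the last factor also sum to at most $2$ over these classes. It follows that
\[
\Sigma_P(\alpha)^{1/2}\ll\sum_{\xi\in\sF(P)}|F_{3z}(\xi,Z^5\alpha)|+P^3Z^{-2}.
\]
Take square roots in \eqref{eq:Gamma} and apply Lemma~\ref{lem:L1} with $L=z$. This gives
\[
\sum_{\alpha\in\sK(q)}\Gamma(\alpha)^{1/2}
\ll NqP_0^{-1/2}+N\sum_P\Bigl(P^{-1/4}\exp\Bigl(-\frac{cN}{\log\min(q,P)}\Bigr)+qP^3Z^{-2}\Bigr),
\]
which is $\ll\cE$ by \eqref{eq:E} and \eqref{eq:sizes}.
\end{proof}

\section{Type I sums}

In order to treat moduli sharing a factor with $g$ later, we work in short intervals.
Put $Y\coloneqq x/Z$, and let $I$ be any of the intervals
\[
I_\nu\coloneqq[\nu Y,(\nu+1)Y)\qquad(\nu\in\mathbb Z,\ Z/g\le\nu<Z),
\]
which partition $[x/g,x)$.

\begin{lemma}[Type I estimate]\label{lem:I}
We have
\[
\sum_{\alpha\in\sK(q)}\ \sideset{}{'}\sum_{m\le Z^{60}}\ \Bigl|\sideset{}{'}\sum_{n\in I,\ m\mid n}f_\alpha(n)\Bigr|\ll Y\cE.
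\]
\end{lemma}
\begin{proof}
Let $L\coloneqq N-z-1$. Write $n\in I_\nu$ as $n_0+gn_1+\nu Y$ with $0\le n_0<g$ and $0\le n_1<g^L$.
Then $\rev_N(n)=g^{N-1}n_0+Z\rev_L(n_1)+\rev_z(\nu)$, and the condition $(n,g)=1$ involves only $n_0$. Hence
\[
\Bigl|\sideset{}{'}\sum_{n\in I}f_\alpha(n)e(\theta n)\Bigr|\le Y|F_L(g\theta,Z\alpha)|.
\]
We detect $m\mid n$ by additive characters. A reduced fraction with denominator $r$
receives the weight $\sum'_{m\le Z^{60},\,r\mid m}1/m\ll N/r$. The left-hand side is thus
\[
\ll YN\sum_R\frac1R\sum_{\xi\in\sF(R)}\ \sum_{\alpha\in\sK(q)}|F_L(\xi,\alpha)|,
\]
where $R$ runs over the powers of $2$ in $[2,2Z^{60}]$.
By Proposition~\ref{prop:product}, the inner double sum does not decrease when $L$ is reduced.
For $R\le P_0$, reduce $L$ to $3z$ and use Lemma~\ref{lem:L1} and \eqref{eq:E}.
For $R>P_0$, reduce $L$ to $244z$. The set $\sF(R)$ is $Z^{-122}$-spaced,
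so Proposition~\ref{prop:sieve} bounds the double sum by $2q$. Finally, $q/P_0\ll\cE$.
\end{proof}

\section{Type II sums}\label{sec:II}

We shall reduce a bilinear sum to a block of $10z$ digits. Put $W\coloneqq Z^{10}$.
We first prove a counting lemma and a variance estimate for such a block.

\begin{lemma}\label{lem:count}
Let $B$ be a power of $g$ with $Z^{24}\le B\le x$.
Let $\sJ$ and $\sN$ be sets of consecutive integers with $|\sJ|=BZ^{-3}$ and $|\sN|\ge Z^{28}$.
For any integers $u,t$,
\[
\#\{(m,n)\in\sJ\times\sN : [mn/B]\equiv u,\ n\equiv t\md W\}\ll|\sJ||\sN|W^{-2}.
\]
\end{lemma}
\begin{proof}
The first congruence implies $\|mn/(BW)-u/W\|\le1/W$.
We majorize this condition by $O(1/W)$ times the Fej\'er kernel of order $[W/2]$.
Write $n=t+Wn'$, where $n'$ runs over $H\asymp|\sN|/W$ consecutive integers, and sum over $n'$ first. The count is
\[
\ll\frac{|\sJ|H}W+\frac1W\sum_{1\le h\le W}\ \sum_{m\md B}\min\Bigl(H,\Bigl\|\frac{hm}B\Bigr\|^{-1}\Bigr).
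\]
The sum over $m$ is $\ll(h,B)H+B\log B\le WH+B\log B$.
This is $\ll|\sJ|H/W$, since $|\sJ|\ge W^2$ and $|\sJ|H/W\gg BZ^5$.
\end{proof}

\begin{lemma}\label{lem:variance}
For $\beta\in\mathbb R$, let $\Phi(y)\coloneqq e(\beta\rev_{10z}(y))$ and
\[
D_{r,v}(u,t)\coloneqq\frac1{Z^4}\sum_{0\le s<Z^4}\Phi(u+st+v+sr)\overline{\Phi(u+st)}.
\]
Then
\[
\frac1{Z^3}\sum_{1\le r\le Z^3}\ \max_{v\in\mathbb Z}\ \frac1{W^2}\sum_{u,t\md W}|D_{r,v}(u,t)|\ll\Gamma(\beta)+2^{-z/2}.
\]
\end{lemma}
\begin{proof}
Fix $r$ and $v$, and write
\[
\Phi(y+v+sr)\overline{\Phi(y)}=\Xi_s(y)+\Psi_s(y),
\]
where $\Xi_s(y)$ is the mean of the left-hand side over the residues modulo $W$ that are congruent to $y$ modulo $Z$.
Then $|\Psi_s|\le2$, and $\Psi_s$ has mean zero on every class modulo any divisor of $Z$.

Consider first $\Psi_s$. Given $s,s'$, let $d=(s-s',W)$.
When $y=u+st$ is fixed and $t$ varies, $u+s't=y+(s'-s)t$ runs uniformly over the class of $y$ modulo $d$. Therefore
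\[
\sum_{u,t\md W}\Psi_s(u+st)\overline{\Psi_{s'}(u+s't)}=0\quad\text{if $d\mid Z$}.
\]
If $d\nmid Z$, then $p^{z+1}\mid s-s'$ for some prime $p\mid g$, and this holds for a proportion $O(2^{-z})$ of the pairs $(s,s')$.
So $Z^{-4}\sum_s\Psi_s(u+st)$ has mean square $O(2^{-z})$ over $u,t$, and its modulus has mean $O(2^{-z/2})$.

We turn to $\Xi_s$. By \eqref{eq:split}, we have $\Phi(y)=\Phi_0(y)\Phi_1([y/Z])$,
where $\Phi_0$ is unimodular of period $Z$ and $\Phi_1(y)=e(\beta\rev_{9z}(y))$.
If $y_0\in[0,Z)$ is the residue of $y$ modulo $Z$, then
\[
\Xi_s(y)=\Phi_0(y_0+v+sr)\overline{\Phi_0(y_0)}\,\gamma\Bigl(\Bigl[\frac{y_0+v+sr}Z\Bigr]\Bigr),
\]
where, by Fourier inversion,
\[
\gamma(j)\coloneqq\frac1{Z^9}\sum_{y\md{Z^9}}\Phi_1(y+j)\overline{\Phi_1(y)}
=\sum_{h\md{Z^9}}\Bigl|F_{9z}\Bigl(\frac h{Z^9},\beta\Bigr)\Bigr|^2e\Bigl(-\frac{hj}{Z^9}\Bigr).
\]
Take $y=u+st$ and $s=s_0+Zs_1$ with $0\le s_0<Z$ and $0\le s_1<Z^3$.
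For fixed $s_0$, neither $y_0$ nor the factors $\Phi_0$ depend on $s_1$, and the argument of $\gamma$ is a constant plus $s_1r$.
Summing the geometric series in $s_1$, we get
\[
\Bigl|\frac1{Z^4}\sum_s\Xi_s(u+st)\Bigr|
\le\frac1{Z^3}\sum_{h\md{Z^9}}\Bigl|F_{9z}\Bigl(\frac h{Z^9},\beta\Bigr)\Bigr|^2\min\Bigl(Z^3,\Bigl\|\frac{rh}{Z^9}\Bigr\|^{-1}\Bigr)
\]
for all $u,t,v$. The average of the right-hand side over $r$ is $\Gamma(\beta)$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $M$ be a power of $g$ with $Z^{30}\le M\le xZ^{-4}$.
Let $\sM\subset[1,M]$ and $\sN$ be sets of consecutive positive integers,
where $|\sM|=MZ^{-2}$ and $|\sN|\ge Z^{28}$ is a power of $g$.
For $\alpha\in\mathbb R$ and complex $a_m,b_n$ with $|b_n|\le1$,
\[
\Bigl|\sum_{m\in\sM}\sum_{n\in\sN}a_mb_nf_\alpha(mn)\Bigr|^2
\ll|\sM||\sN|^2\Bigl(\Gamma\Bigl(\frac{x\alpha}{MZ^4}\Bigr)+2^{-z/2}\Bigr)\sum_{m\in\sM}|a_m|^2.
\]
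\end{lemma}
\begin{proof}
Cut $\sN$ into blocks of $Z^3$ consecutive integers, and apply the Cauchy--Schwarz inequality over $m$ and over the blocks.
After expanding the squares, the left-hand side is at most
\begin{equation}\label{eq:CS}
\frac{|\sN|}{Z^3}\Bigl(|\sM||\sN|+2\sum_{1\le r\le Z^3}T_r\Bigr)\sum_{m\in\sM}|a_m|^2,
\end{equation}
where
\[
T_r\coloneqq\sum_{n\in\sN}\Bigl|\sum_{m\in\sM}f_\alpha(m(n+r))\overline{f_\alpha(mn)}\Bigr|.
\]
Put $B\coloneqq MZ^{-6}$ and $\beta\coloneqq x\alpha/(BW)=x\alpha/(MZ^4)$.
With $\Phi$ as in Lemma~\ref{lem:variance}, the identity \eqref{eq:split} gives
\[
f_\alpha(k)=f^-(k)\,\Phi([k/B])\,f^+([k/(BW)]),
\]
where $|f^\pm|=1$ and $f^-$ has period $B$.

Fix $r$. Write $m=m_0+Bs$, where $m_0$ is one of the first $B$ elements of $\sM$ and $0\le s<Z^4$.
With $u\coloneqq[m_0n/B]$ and $v\coloneqq[m_0(n+r)/B]-u$, we have
\[
[mn/B]=u+sn,\qquad[m(n+r)/B]=u+sn+v+sr.
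\]
Split the range of $m_0$ into $Z^3$ intervals $\sJ$ with $BZ^{-3}$ elements each.
On each of them $m_0r/B$ varies by less than $1$, so $v$ takes at most three values on $\sJ\times\sN$.

We have $0\le v+sr\le mr/B+1\le2Z^9$. Hence the two factors $f^+$ in $T_r$ cancel
unless the least non-negative residue of $u+sn$ modulo $W$ is at least $W-2Z^9$.
For each $s$, this happens for a proportion $2/Z$ of the pairs $(u,n)$ modulo $W$.
By Lemma~\ref{lem:count}, it happens for $O(|\sM||\sN|/Z)$ pairs $(m,n)$ in all.
The two factors $f^-$ do not depend on $s$. Consequently,
\[
T_r\le Z^4\sum_{\sJ}\ \sum_{(m_0,n)\in\sJ\times\sN}|D_{r,v}(u,n)|+O(|\sM||\sN|/Z).
\]
On each $\sJ\times\sN$, bound $|D_{r,v}(u,n)|$ by its sum over the possible values of $v$,
and then group the pairs $(m_0,n)$ by $(u,n)$ modulo $W$. A second use of Lemma~\ref{lem:count} yields
\[
T_r\ll|\sM||\sN|\Bigl(\max_v\frac1{W^2}\sum_{u,t\md W}|D_{r,v}(u,t)|+\frac1Z\Bigr).
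\]
We insert this in \eqref{eq:CS} and apply Lemma~\ref{lem:variance}.
\end{proof}

\begin{lemma}[Type II estimate]\label{lem:II}
Let $|a_m|\le\tau(m)$ and $|b_n|\le1$, both sequences being supported on integers larger than $Z^{30}$. Then
\[
\sum_{\alpha\in\sK(q)}\Bigl|\sum_{mn\in I}a_mb_nf_\alpha(mn)\Bigr|\ll Y\cE.
\]
\end{lemma}
\begin{proof}
For each power $M>Z^{30}$ of $g$, cut $[M/g,M)$ into intervals of length $MZ^{-2}$.
Doing this in both variables divides the sum into boxes $\sM\times\sN$.
On a box that meets the region $mn\in I$, the product $mn$ varies by $O(xZ^{-2})$, and $M\le gxZ^{-30}$ if $\sM\subset[M/g,M)$.

If such a box is not contained in the region, its products lie within $O(Y/Z)$ of an endpoint of $I$.
Since $\tau(k)^2\ll Z^{1/2}$ for $k\le x$, these boxes contribute $\ll qYZ^{-1/2}\ll Y\cE$.

For fixed $\sM\subset[M/g,M)$, the boxes contained in the region satisfy $\sum_{\sN}|\sN|\ll Y/M$.
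As $x/(MZ^4)$ is a power of $g$, Lemma~\ref{lem:box}, Lemma~\ref{lem:hybrid} and \eqref{eq:sizes} bound their contribution by
\[
\ll\frac{Y\cE}M\Bigl(|\sM|\sum_{m\in\sM}\tau(m)^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality and $\sum_{m\le M}\tau(m)^2\ll MN^3$, the sum over $\sM\subset[M/g,M)$ is $\ll YN^{3/2}\cE$.
There are at most $N$ values of $M$, and the lemma follows.
\end{proof}

\section{The circle method for large bases}\label{sec:circle}

This section prepares the proof of Theorem~\ref{thm:large}.
Here $Q\coloneqq x^{1/6}$, $L\coloneqq\lceil N/3\rceil$, and $q\le Q$ is any positive integer. Put
\[
A(\theta)\coloneqq\frac qx\sum_{\substack{x/g\le n<x\\ \rv n\equiv a\md q}}e(n\theta)
=\frac qx\sum_{\substack{0\le y<x,\ g\nmid y\\ y\equiv a\md q}}e(\theta\rev_N(y)).
\]

\begin{lemma}\label{lem:A1}
We have $\int_0^1|A(\theta)|\,d\theta\ll qx^{\alpha_g-1}$.
\end{lemma}
\begin{proof}
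Detecting the congruence by characters and summing trivially over the leading digit of $n$ gives
$|A(\theta)|\le\sum_{k\md q}|F_{N-1}(\theta,gk/q)|$.
Lemma~5.1 of \cite{BS1} implies $\sum_{0\le j<g}|\varphi(t+j/g)|\le g^{\alpha_g}$ for all $t$.
Apply Lemma~\ref{lem:transfer} to the product for $|F_{N-1}|$ and integrate over $0\le t\le g^{1-N}$.
\end{proof}

\begin{lemma}\label{lem:V}
There is a function $V\colon\mathbb R/\mathbb Z\to[0,4]$ with $A(\theta)\ll V(\theta)\exp(-\frac14w_L(\theta))$ and
\[
\sum_{r\le R}\ \sum_{b\md r}V\Bigl(\frac br+\eta\Bigr)\ll Rx^\eps\qquad(1\le R\le Q,\ \eta\in\mathbb R).
\]
\end{lemma}
\begin{proof}
Put $X\coloneqq g^L\ge qQ$, $J\coloneqq N-2L\ge L-2$, $d\coloneqq(q,X)$, $q'\coloneqq q/d$ and $X'\coloneqq X/d$. Then $(q',X')=1$.
Write $y=y_1+Xy_2+X^2y_3$ with $0\le y_1,y_2<X$ and $0\le y_3<g^J$.
The congruence $y\equiv a\md q$ is equivalent to
\[
y_1\equiv a\md d\quad\text{and}\quad\frac{y_1-a}d+X'(y_2+Xy_3)\equiv0\md{q'}.
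\]
Detecting the second condition by characters, we obtain
\[
A(\theta)=\sum_{k\md{q'}}G_1(k)G_2(k)F_J\Bigl(\frac{kX'X}{q'},\theta\Bigr),
\]
where $G_2(k)\coloneqq F_L(kX'/q',g^J\theta)$ and
\[
G_1(k)\coloneqq\frac dX\sum_{\substack{0\le y_1<X,\ g\nmid y_1\\ y_1\equiv a\md d}}
e\Bigl(g^JX\theta\rev_L(y_1)+\frac{k(y_1-a)}q\Bigr).
\]
By Lemma~\ref{lem:sup}, the bound for $A$ holds with $V(\theta)\coloneqq\sum_k(|G_1(k)|^2+|G_2(k)|^2)$.

Expand the squares and sum over $k$. From $G_1$ we get at most $2X^2/(dq)$ pairs $y_1\equiv y_1'\md q$, each of weight $dq/X^2$.
From $G_2$ we get at most $2X^2/q'$ pairs $y_2\equiv y_2'\md{q'}$, each of weight $q'/X^2$.
Only the diagonal pairs have frequency zero in $\theta$. Thus
\[
V(\theta)=\sum_{|j|<x}v_je(j\theta)\quad\text{with}\quad v_j\ge0,\quad\sum_jv_j\le4,\quad v_0\le\frac{2q}X.
\]
The sum in the lemma is at most $\sum_jv_j\sum_{r\le R,\,r\mid j}r\ll R^2q/X+Rx^\eps\ll Rx^\eps$.
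\end{proof}

\begin{lemma}[Main term]\label{lem:singular}
We have
\[
\sum_{r\le Q}\frac{\mu(r)}{\phi(r)}\ \sideset{}{^*}\sum_{b\md r}A\Bigl(\frac br\Bigr)=\rho_g(a,q)+O(\exp(-c\sqrt N)).
\]
\end{lemma}
\begin{proof}
Let $G\coloneqq g^3-g$. By the multiplicativity of Ramanujan sums,
\[
\sum_{r\mid G}\frac{\mu(r)}{\phi(r)}\ \sideset{}{^*}\sum_{b\md r}e\Bigl(\frac{bn}r\Bigr)=\frac G{\phi(G)}\mathbf 1_{(n,G)=1}.
\]
For $y=\rev_N(n)$, the condition $(n,g)=1$ confines $y$ to $\phi(g)$ intervals of length $x/g$.
By \eqref{eq:cong}, the other conditions on $y$ are $y\equiv a\md q$, $g\nmid y$ and $(y,g^2-1)=1$.
They select at most $G$ classes modulo $qG$, of total density
\[
\frac{\mathbf 1_{(a,q,g^2-1)=1}}q\Bigl(1-\mathbf 1_{(q,g)\mid a}\frac{(q,g)}g\Bigr)\prod_{p\mid g^2-1,\ p\nmid q}\Bigl(1-\frac1p\Bigr).
\]
So the terms with $r\mid G$ contribute $\rho_g(a,q)+O(q/x)$.

Now consider the squarefree $r\nmid G$ in a range $R/2<r\le R$ with $2\le R\le Q$. Here $1/\phi(r)\ll N/R$.
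The point $\xi=gb/r$ lies in $\sF^\circ(R)$ and arises from at most $g$ fractions $b/r$.
Also $w_L(b/r)\ge w_L(\xi)-\frac14$.

If $R\le g^{L/(160g^2)}$, then Lemmas~\ref{lem:V}, \ref{lem:w} and~\ref{lem:entropy} (with $K=80g^2$) show that the range contributes
\[
\ll NR^{-3/4}\exp(-cN/\log R)\ll\exp(-c\sqrt N).
\]
For larger $R$ we still have $R^2\le g^L$. By Lemma~\ref{lem:entropy} with $K=1$,
only $O(R^{1/2})$ points $\xi$ satisfy $w_L(\xi)\le(\log R)/(40g^2)$.
We use $V\le4$ for these points and the mean value of $V$ for the others. The contribution is
\[
\ll N\bigl(R^{-1/2}+x^\eps R^{-1/(160g^2)}\bigr)\ll x^{-c},
\]
provided $\eps$ is small in terms of $g$. Summing over $O(N)$ ranges proves the lemma.
\end{proof}

It remains to approximate the exponential sum over primes. Let
\[
S(\theta)\coloneqq\sum_{x/g\le n<x}\Lambda(n)e(n\theta),\qquad
\Delta(\eta)\coloneqq\sum_{x/g\le n<x}e(n\eta),
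\]
\[
S^\sharp(\theta)\coloneqq\sum_{r\le Q}\frac{\mu(r)}{\phi(r)}\ \sideset{}{^*}\sum_{b\md r}\Delta\Bigl(\theta-\frac br\Bigr),\qquad
P(\theta)\coloneqq\min_{b/r}\,r\Bigl(1+x\Bigl|\theta-\frac br\Bigr|\Bigr),
\]
the minimum being over all reduced fractions. Clearly $1\le P(\theta)\le x$.

\begin{lemma}\label{lem:approx}
Under \eqref{eq:H} with $\frac78\le\Theta<1$, we have
\[
S(\theta)-S^\sharp(\theta)\ll x^\eps\bigl(x^{5/6}+x^\Theta P(\theta)^{3/2-2\Theta}\bigr).
\]
\end{lemma}
\begin{proof}
Let the minimum $P=P(\theta)$ be attained at $b/r$. Put $\eta=\theta-b/r$ and $H=1+x|\eta|$, so that $P=rH$.
The fractions in $S^\sharp$ are $Q^{-2}$-spaced, so all but the one nearest to $\theta$ contribute $O(Q^4)$ in total.
If $P<Q$, the nearest one is $b/r$. If $P\ge Q$, both its term and $\Delta(\eta)/\phi(r)$ are $\ll x^{1+\eps}/P$. In either case,
\[
S^\sharp(\theta)=\frac{\mu(r)}{\phi(r)}\Delta(\eta)+O(x^{5/6+\eps}).
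\]

Suppose that $P>x^{2/5}$. Dirichlet's theorem gives a reduced fraction $b'/r'$ with $r'\le2x^{3/5}$ and $|\theta-b'/r'|\le1/(2r'x^{3/5})$.
Then $r'>x^{2/5}/2$ by the definition of $P$. Vinogradov's estimate \cite[Chapter~25]{Da} gives
\[
S(\theta)\ll\bigl(x/\sqrt{r'}+x^{4/5}+\sqrt{xr'}\bigr)N^4\ll x^{4/5}N^4,
\]
which suffices.

Suppose now that $P\le x^{2/5}$. For $(n,r)=1$, expand $e(bn/r)$ in characters modulo $r$.
The Gauss sums have modulus at most $r^{1/2}$, and the principal one equals $\mu(r)$.
The explicit formula truncated at height $x$ \cite[Chapters~17 and~19]{Da} and partial summation give
\begin{equation}\label{eq:explicit}
S(\theta)-\frac{\mu(r)}{\phi(r)}\Delta(\eta)
\ll\frac{x^\eps}{r^{1/2}}\sum_{\chi\md r}\ \sum_{|\gamma|\le x}\Bigl|\int_{x/g}^xt^{\beta-1+i\gamma}e(\eta t)\,dt\Bigr|+Px^\eps,
\end{equation}
where $\beta+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$.

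The integral is always $\ll x^\beta H^{-1/2}$. This is trivial for $H\le2$.
Otherwise it follows from the first derivative test if $|\gamma|\le\pi|\eta|x/g$, and from the second derivative test if not.
For $|\gamma|\ge4\pi H$, the first derivative test also gives $\ll x^\beta/|\gamma|$.
Altogether, the integral is $\ll x^\beta H^{1/2}/(H+|\gamma|)$.

For $T\ge1$, the $L$-functions modulo $r$ have together $\ll(rT)^{k(\sigma)+\eps}$ non-trivial zeros with $\beta\ge\sigma$ and $|\gamma|\le T$, where
\[
k(\sigma)\coloneqq
\begin{cases}
\min\bigl(1,\frac{12}5(1-\sigma)\bigr)&\text{for $0\le\sigma<\frac45$},\\
2(1-\sigma)&\text{for $\frac45\le\sigma\le1$}.
\end{cases}
\]
These are the trivial bound and the density theorems of Huxley~\cite{Hu} and Jutila~\cite[Theorem~1]{Ju}.
Split $H+|\gamma|$ into dyadic ranges and $\beta$ into ranges of length $1/N$.
Since $k(\sigma)\le1$, the resulting bound is largest when $H+|\gamma|\asymp H$. By \eqref{eq:H}, the first term in \eqref{eq:explicit} is therefore
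\[
\ll x^\eps\sup_{0\le\sigma\le\Theta}x^\sigma P^{k(\sigma)-1/2}.
\]
As $P^{12/5}\le x$, both $x^\sigma P^{12(1-\sigma)/5}$ and $x^\sigma P^{2(1-\sigma)}$ increase with $\sigma$.
The supremum is thus at most $x^{4/5}+x^\Theta P^{3/2-2\Theta}$.
\end{proof}

\begin{remark}
The following example indicates why $L$-functions appear when the exponent is independent of $g$.
Take $q=g^m-1$ and $N=Km$, and suppose $\rv n\equiv a\md q$ with $n\in\sG_N$.
Let $s_i$ be the sum of the digits of $\rv n$ in positions congruent to $i$ modulo $m$.
Each $t_i=\sum_{0\le j<m}s_{i+j}g^j$ lies in $[0,Kq]$ and satisfies $g^it_i\equiv a\md q$.
Moreover $gt_{i+1}-t_i=qs_i$, and the $s_i$ determine $n$ modulo $q$.
So $n$ lies in one of at most $(K+1)^m$ classes modulo $q$.
For fixed $K$ and large $g$, this number is a very small power of $q$, and we must find primes of size about $q^K$ in these few classes.
\end{remark}

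\section{Proof of the theorems and corollaries}

We first combine the Type~I and Type~II estimates.

\begin{proposition}\label{prop:primes}
For $(q,g)=1$, $2\le q\le x^{\vartheta_g}$ and $I=I_\nu$, we have
\[
\sum_{\alpha\in\sK(q)}\Bigl|\sum_{p\in I}e(\alpha\rv p)\Bigr|\ll Y\cE.
\]
\end{proposition}
\begin{proof}
Put $U\coloneqq Z^{30}$. On integers larger than $U$, Vaughan's identity reads
\[
\Lambda=\mu_{\le U}*\log-\,\mu_{\le U}*\Lambda_{\le U}*1+(\mu_{>U}*1)*\Lambda_{>U},
\]
where the subscripts restrict the support. For $n\in I$, we have $\log n=\log(\nu Y)+O(1/Z)$.
Hence the first two terms together equal $\sum_{m\mid n,\,m\le U^2}c_m+O(\tau(n)/Z)$, with coefficients $c_m\ll N$ independent of $n$.
Multiply by $\mathbf 1_{(n,g)=1}f_\alpha(n)$ and sum over $I$.
Lemma~\ref{lem:I} applies to the sum involving $c_m$.
Lemma~\ref{lem:II} applies to the third term after division by $\log x$, the coprimality being absorbed in the coefficients. Thus
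\[
\sum_{\alpha\in\sK(q)}\Bigl|\sideset{}{'}\sum_{n\in I}\Lambda(n)f_\alpha(n)\Bigr|\ll Y\cE+qYZ^{-1/2}\ll Y\cE.
\]
The inner sum equals $\log(\nu Y)\sum_{p\in I}e(\alpha\rv p)+O(Y/Z)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $q=q_0q_1$, where every prime factor of $q_0$ divides $g$ and $(q_1,g)=1$. Let $d\coloneqq(q,g^2-1)$.
By \eqref{eq:sizes}, we have $q\le2^z$, so $q_0\mid Z$ and $(q,(g^2-1)g^N)=q_0d$.
Orthogonality gives
\[
\mathbf 1_{y\equiv a\md{q_1}}-\frac d{q_1}\mathbf 1_{y\equiv a\md d}=\frac1{q_1}\sum_{\alpha\in\sK(q_1)}e(\alpha(y-a)).
\]
For $p\in I_\nu$, we have $\rv p\equiv\rev_z(\nu)\md Z$.
Let $\mathscr V$ be the set of integers $\nu\in[Z/g,Z)$ with $\rev_z(\nu)\equiv a\md{q_0}$. Then
\[
\rv R_{\!N}(a,q)=\frac1{q_1}\sum_{\nu\in\mathscr V}\ \sum_{\alpha\in\sK(q_1)}e(-\alpha a)\sum_{p\in I_\nu}e(\alpha\rv p).
\]
This vanishes if $q_1=1$. Otherwise we apply Proposition~\ref{prop:primes} with the modulus $q_1$.
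Since $|\mathscr V|\le Z/q_0$ and $\log q_1\le\log q$, we obtain $\rv R_{\!N}(a,q)\ll ZY\cE/(q_0q_1)=x\cE/q$.
All the constants used are effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
We keep the notation of the last proof, noting that $\rv R_{\!N}(a,1)=0$.
The map $\rev_z$ sends the integers of $[Z/g,Z)$ onto the residues modulo $Z$ not divisible by $g$. Hence
\[
|\mathscr V|=\frac Z{q_0}\Bigl(1-\mathbf 1_{(q,g)\mid a}\frac{(q,g)}g\Bigr).
\]
By \eqref{eq:cong} and admissibility, $\rv p\equiv a\md d$ says that $p$ lies in one reduced class modulo $d$.
For a fixed modulus $d$ and $y^{2/3}\le h\le y$, the sum of $\log p$ over the primes of a reduced class in $[y,y+h)$
is $(1+O(1/\log y))h/\phi(d)$; see for instance \cite{PPS}.
Each $I_\nu$ therefore contains $(1+O(1/N))Y/(\phi(d)\log x)$ such primes. It follows that
\[
\rv\pi_{\!N}(a,q)-\rv R_{\!N}(a,q)
=\frac d{q_1}\cdot\frac{|\mathscr V|Y}{\phi(d)\log x}\Bigl(1+O\Bigl(\frac1N\Bigr)\Bigr)
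=\frac{\rho_g(a,q)}q\,\frac x{\log x}\Bigl(1+O\Bigl(\frac1N\Bigr)\Bigr).
\]
By Theorem~\ref{thm:main} and $\rho_g(a,q)\ge\frac12$, the remainder is absorbed in the error term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kinnil}]
The right-hand side of \eqref{eq:asymp} is positive for $N\ge N_0(g)$.
Take the least such $N$ with $g^{\vartheta_gN}\ge q$. The class then contains some $\rv p<g^N\ll q^{1/\vartheta_g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $P_1\coloneqq x^{\lambda-\delta}$. As $\lambda\le\frac16$, we have $qx^{\alpha_g}\le P_1\le Q$. By orthogonality,
\[
\frac qx\sum_{\substack{x/g\le n<x\\ \rv n\equiv a\md q}}\Lambda(n)
=\int_0^1S^\sharp(\theta)\overline{A(\theta)}\,d\theta+\int_0^1\bigl(S(\theta)-S^\sharp(\theta)\bigr)\overline{A(\theta)}\,d\theta.
\]
Higher prime powers contribute $O(x^{-1/4})$ to the left-hand side.
The first integral is the sum evaluated in Lemma~\ref{lem:singular}.

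For $1\le P\le Q$, Lemma~\ref{lem:V} gives
\[
\int_{\substack{0\le\theta\le1\\ P(\theta)\le P}}|A(\theta)|\,d\theta
\ll\int_{|\eta|\le P/x}\ \sum_{r\le P/(1+x|\eta|)}\ \sum_{b\md r}V\Bigl(\frac br+\eta\Bigr)d\eta\ll Px^{\eps-1}.
\]
Together with Lemma~\ref{lem:A1}, this bounds the left-hand side by $O(x^{\eps-1}\min(P,P_1))$ for every $P\ge1$.
We split $P(\theta)$ dyadically and apply Lemma~\ref{lem:approx}. Since $-1<\frac32-2\Theta<0$, the second integral is
\[
\ll x^{\eps-1}\max_{P\ge1}\,\min(P,P_1)\bigl(x^{5/6}+x^\Theta P^{3/2-2\Theta}\bigr)
\ll x^\eps\bigl(x^{-1/6}P_1+x^{\Theta-1}P_1^{5/2-2\Theta}\bigr).
\]
This is $\ll x^{\eps-\delta/2}$, because $\lambda(\frac52-2\Theta)=1-\Theta$ and $\frac52-2\Theta\ge\frac12$. We take $\eps=\delta/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:absolute}]
We may assume $\Theta\ge\frac78$. Fix $0<\vartheta'<\lambda$ and choose $g_0\ge2$ such that $\alpha_g<\lambda-\vartheta'$ for all $g\ge g_0$.
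Since $\log p=\log x+O(1)$ on $\sG_N$, Theorem~\ref{thm:large} gives \eqref{eq:asymp} for $q\le x^{\vartheta'}$ in these bases.
Corollary~\ref{cor:asymp} covers the smaller bases, so $\vartheta=\min(\vartheta',\vartheta_{g_0})$ works for all $g$.
If $\Theta=\frac78$, then $\lambda=\frac16$. The bounds for the least reversed prime follow as in Corollary~\ref{cor:kinnil}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
As $g^2+1\ge5$ is not divisible by $4$, it has an odd prime factor $\ell$, of length $j\le3$.
Write $N=2m$. Then $m\equiv2\md4$, so $\ell\mid g^m+1$. Take
\[
a\coloneqq\rv\ell,\qquad q\coloneqq g^j(g^m+1).
\]
We have $g\nmid a$. Since $\ell\nmid g^2-1$, the congruence \eqref{eq:cong} gives $(a,g^2-1)=1$. So the class is admissible.

Suppose that $n\in\sG_N$ and $\rv n\equiv a\md q$. Then $\rv n=a+qt$ with $0\le t<g^{m-j}$, that is,
\[
\rv n=a+g^jt+g^{m+j}t.
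\]
The three summands occupy disjoint blocks of digits. Reversing them, we find
\[
n=g^{2m-j}\ell+(g^m+1)\rev_{m-j}(t).
\]
Thus $\ell\mid n$ and $n>\ell$, so $n$ is not prime.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS1} G. Bhowmik and Y. Suzuki, \emph{On Telhcirid's theorem on arithmetic progressions}, arXiv:2406.13334 (2024).

\bibitem{BS2} G. Bhowmik and Y. Suzuki, \emph{The Zsiflaw--Legeis theorem for arbitrary bases}, arXiv:2507.08714 (2025).

\bibitem{Bo} J. Bourgain, \emph{Prescribing the binary digits of primes, II}, Israel J. Math. \textbf{206} (2015), 165--182.

\bibitem{CJ} S. Chourasiya and D. R. Johnston, \emph{Power-free palindromes and reversed primes}, arXiv:2503.21136 (2025).

\bibitem{Col} S. Col, \emph{Palindromes dans les progressions arithm\'etiques}, Acta Arith. \textbf{137} (2009), 1--41.

\bibitem{DMRSS} C. Dartyge, B. Martin, J. Rivat, I. E. Shparlinski and C. Swaenepoel, \emph{Reversible primes}, arXiv:2309.11380 (2023).

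\bibitem{DRS} C. Dartyge, J. Rivat and C. Swaenepoel, \emph{Prime numbers with an almost prime reverse}, arXiv:2506.21642 (2025).

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{HJ} M. Harm and D. R. Johnston, \emph{The reverse Goldbach problem and a refined Zsiflaw--Legeis theorem}, arXiv:2605.21876 (2026).

\bibitem{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{Hu} M. N. Huxley, \emph{Large values of Dirichlet polynomials, III}, Acta Arith. \textbf{26} (1975), 435--444.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Ju} M. Jutila, \emph{On Linnik's constant}, Math. Scand. \textbf{41} (1977), 45--62.

\bibitem{MR1} C. Mauduit and J. Rivat, \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. (2) \textbf{171} (2010), 1591--1646.

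\bibitem{MR2} C. Mauduit and J. Rivat, \emph{Prime numbers along Rudin--Shapiro sequences}, J. Eur. Math. Soc. \textbf{17} (2015), 2595--2642.

\bibitem{Ma} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\operatorname{Re}s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{PPS} A. Perelli, J. Pintz and S. Salerno, \emph{Bombieri's theorem in short intervals}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{11} (1984), 529--539.

\end{thebibliography}

\end{document}
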